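\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hlam}{\hat\lambda}
\newcommand{\tA}{\tilde A}
\newcommand{\tQ}{\tilde Q}

\title{A Quadratic Form Proof of the Pearling Criterion for the strong
Functionalized Cahn--Hilliard Free Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kraitzman and Promislow showed that bilayers of the strong Functionalized
Cahn--Hilliard energy begin to pearl at a threshold that does not depend on
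their shape. We give a short, self-contained proof. It compares the quadratic
form of the second variation with a block diagonal form and applies the
min--max principle. It needs no interaction matrix, no Weyl asymptotics and
no prior coercivity theorem. The same argument covers filaments, for which it
removes a coercivity hypothesis and corrects the threshold.
\end{abstract}

\section{Introduction}

The Functionalized Cahn--Hilliard (FCH) free energy describes mixtures of a
solvent and an amphiphilic material, and descends from the microemulsion models
of \cite{TS,GS}. On a periodic cube $\Omega\subset\RR^d$, its strong scaling is
\[
 \mathcal F(u)=\int_\Omega \frac12\bigl(\eps^2\Delta u-W'(u)\bigr)^2
 -\eps\Bigl(\frac{\eps^2\eta_1}{2}|\nabla u|^2+\eta_2W(u)\Bigr)\,dx .
\]
Here $\eps\ll1$, $\eta_1>0$, $\eta_2\in\RR$, and $W$ is a smooth double well
with minima $b_\pm$ such that $W(b_-)=0>W(b_+)$ and $\alpha:=W''(b_-)>0$.
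With $\eta_d:=\eta_1-\eta_2$, the second variation at $u$ is
\begin{equation}\label{e:LL}
 \LL=A^2+\eps\eta_1A+\eps V,
\end{equation}
where
\[
 A:=\eps^2\Delta-W''(u),\qquad
 V:=\eta_dW''(u)-\eps^{-1}\bigl(\eps^2\Delta u-W'(u)\bigr)W'''(u).
\]
As in \cite{KP}, stability refers to the spectrum of $\LL$; see \cite{DHPW} for
its relation to the gradient flows of $\mathcal F$.

We consider states $u$ concentrated near a closed manifold $\Gamma$ of
codimension $m$. These are \emph{bilayers} ($m=1$, $d\ge2$) and
\emph{filaments} ($m=2$, $d=3$). Their cross-section is a nonconstant radial
solution of
\begin{equation}\label{e:profile}
 \Delta_z\phi=W'(\phi)\quad\text{in }\RR^m,\qquad
 \phi\to b_-\quad\text{as }|z|\to\infty ,
\end{equation}
where radial means even if $m=1$. Put $q:=W''(\phi)$ and $L:=\Delta_z-q$. We
require:
\begin{itemize}
\item[(N)] The nonnegative spectrum of $L$ consists of a simple eigenvalue
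$\lambda_0>0$ and of the eigenvalue $0$, whose eigenspace is spanned by
$\partial_1\phi,\dots,\partial_m\phi$.
\end{itemize}
For $m=1$ this holds by Sturm's theorem, since $\phi'$ has exactly one zero.
For $m=2$ it is Assumption 4.2 of \cite{KP}. Let $\psi_0$ be the radial ground
state of $L$, with $\|\psi_0\|_{L^2(\RR^m)}=1$. For $1\le i\le m$ let
$\psi_i:=\partial_i\phi/\|\partial_i\phi\|$ and $\lambda_i:=0$. Let $\Phi$ be
the bounded radial solution of $L\Phi=1$. The state $u$, constructed in section
\ref{s:coord}, has far-field chemical potential $\eps\hlam$ at leading order,
and its stability is governed by
\begin{equation}\label{e:P}
 \cP:=\hlam S+\eta_d\lambda_0,\qquad
 S:=\int_{\RR^m}\Phi\,W'''(\phi)\,\psi_0^2\,dz .
\end{equation}

Let $\Theta_k$ be orthonormal eigenfunctions of the Laplace--Beltrami operator
$-\Delta_s$ of $\Gamma$, with eigenvalues $\beta_k$, $k\ge0$. To the product
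$\psi_j\Theta_k$, $0\le j\le m$, we attach the numbers
\[
 p_{j,k}:=\lambda_j-\eps^2\beta_k,\qquad
 M_{j,k}:=p_{j,k}^2-\eps\cP\delta_{j0}.
\]
List the $M_{j,k}$ and the eigenvalues of $\LL$ in increasing order, with
multiplicity, and let $\Lambda_{j,k}$ be the eigenvalue in the same position as
$M_{j,k}$. Among the labels with $M_{j,k}\le c_0$, where $c_0>0$ is fixed in
Theorem \ref{t:spec}, those with $j=0$ give the \emph{pearling} eigenvalues and
the others give the \emph{meander} eigenvalues. The state is \emph{pearling
stable} if, for small $\eps$, its pearling eigenvalues are bounded below by a
positive multiple of $\eps$. It is \emph{pearling unstable} if, for small
$\eps$, one of them is negative. Remark \ref{r:modes} expresses this
alternative through eigenfunctions, without labels.

\begin{theo}\label{t:main}
Fix $W,\eta_1,\eta_2,\hlam$ and a class of admissible manifolds
(Definition \ref{d:adm}). If $m=2$, assume {\rm(N)}. There are $C,\eps_0>0$ such
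that, for every $\Gamma$ in the class and every $\eps\in(0,\eps_0)$, the least
pearling eigenvalue of the morphology \eqref{e:u} lies within $C\eps^{4/3}$ of
$-\eps\cP$. Hence, uniformly over the class, the morphology is pearling stable
if and only if
\[
 \hlam S+(\eta_1-\eta_2)\lambda_0<0,
\]
and it is pearling unstable if this quantity is positive.
\end{theo}

For bilayers this is the main result, Theorem 1.1, of \cite{KP}; we use the
numbering of the arXiv version throughout. As in Theorem 3.8 there, the sign of
the least pearling eigenvalue is left open when $\cP=0$. The threshold was
first found for single-curvature bilayers in \cite{DHPW}. The proof in
\cite{KP} expands, entry by entry, a matrix whose size is a negative power of
$\eps$, bounds its off-diagonal part using Weyl's law, and eliminates the
remaining modes with the coercivity theorem of \cite{HP}. For planar curves, a
related analysis of the slow spaces is given in \cite{CP}.

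Theorem \ref{t:spec} below also gives the individual eigenvalues. Theorems 3.8
and 4.9 of \cite{KP} state that $\Lambda_{j,k}=M_{j,k}+O(\eps^{2-r})$ when
$p_{j,k}^2\le\eps^r$, with $r=8/11$ for $d=3$ and $r=2/5$ for $d=2$, and with a
different constant $\cP$ for filaments. For $d=3$ we improve the remainder from
$\eps^{14/11}$ to $\eps^{15/11}$. Two statements of \cite{KP} do not hold as
printed, and we prove corrected versions.
\begin{itemize}
\item The filament criterion, Theorem 1.2 there, has
$\lambda_0+\|\nabla\psi_0\|^2$ in place of $\lambda_0$. The extra term cancels;
see Remark \ref{r:fil}. We also do not need the coercivity hypothesis,
Assumption 4.3, under which that theorem is stated.
\item For $d=2$ the expansion lacks a term that can be as large as
$\eps^{6/5}$. Section \ref{s:plane} supplies it and obtains the remainder
$O(\eps^2)$. That section is not used for Theorem \ref{t:main}.
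\end{itemize}

The simplification comes from approximating the second order operator $A$
rather than $\LL$. Up to a bounded operator of norm $O(\eps)$, $A$ is the
direct sum $\tA$ of an explicit diagonal operator and a uniformly negative one.
Every error in the quadratic form of $\LL$ is then at most
$C\eps(\|\tA v\|+\eps)$ for unit $v$, and the square $\|\tA v\|^2$ absorbs it.

Several ingredients are borrowed. The Jacobian-weighted tensor products are
those of \cite{KP}. Proving coercivity one normal fibre at a time goes back to
\cite{Chen,dMS}. Comparison with a block diagonal operator is the idea of
adiabatic decoupling, as in \cite{WT}. Identity \eqref{e:green} is a summed
form of the integration by parts in Lemma 3.4 of \cite{KP}. The fixed spectral
window and the separation of wave numbers in section \ref{s:plane} appear in
\cite{CP}.

Section \ref{s:coord} describes the morphologies, section \ref{s:pearl} proves
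Theorem \ref{t:main}, and section \ref{s:plane} treats the planar correction.

\section{Tubular coordinates and dressed morphologies}\label{s:coord}

\subsection{Admissible manifolds}

\begin{definition}\label{d:adm}
Fix $K,\ell>0$ with $3\ell K<1$. A closed, oriented, embedded manifold
$\Gamma\subset\Omega$ of codimension $m$ is \emph{admissible} if its volume,
its principal curvatures and the $W^{4,\infty}$ norm of its second fundamental
form are at most $K$, and its normal discs of radius $3\ell$ are embedded and
pairwise disjoint.
\end{definition}

This is the class considered in \cite{KP}. Throughout, $\eps$ is small and all
constants are independent of $\eps$ and of the admissible $\Gamma$.

Choose an orthonormal normal frame $N=(N_1,\dots,N_m)$. For $m=2$, take a
parallel frame on each component and rotate it at a constant rate $\tau$ so that
it closes up. The lengths of the components are bounded below, so $\tau$ can be
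taken bounded. On the tube $|y|\le2\ell$ write
\[
 x=s+y\cdot N(s),\qquad s\in\Gamma,\quad y=\eps z\in\RR^m,\qquad dx=J\,ds\,dy .
\]
Then
\begin{equation}\label{e:lap}
 \Delta=\Delta_y+\nabla_y\log J\cdot\nabla_y+\Delta^{\parallel}.
\end{equation}
For $m=1$, $J=\prod_i(1-y\kappa_i)$ with $\kappa_i$ the principal curvatures,
and $\Delta^\parallel$ is the Laplace--Beltrami operator of the parallel
hypersurface. For $m=2$, $J=1-y\cdot\kappa$ with $\kappa$ the curvature vector,
and $\Delta^\parallel=\bigl(J^{-1}(\partial_s-\tau(y_1\partial_{y_2}
-y_2\partial_{y_1}))\bigr)^2$.

In both cases $J^{\pm1}$ is bounded in $W^{2,\infty}$ and $\Delta^\parallel$
annihilates functions of $|y|$. Moreover $\Delta^\parallel-\Delta_s$ has bounded
coefficients, and those of second order are $O(|y|)$. Therefore
\begin{equation}\label{e:conj}
 J^{1/2}\Delta J^{-1/2}=\Delta_y+\Delta_s+\mathcal R,\qquad
 |\mathcal Rf|\le C\bigl(|y||\nabla^2f|+|\nabla f|+|f|\bigr),
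\end{equation}
with covariant derivatives taken on the product $\Gamma\times\RR^m$.

\subsection{Dressings}

By (N), $L$ is invertible on radial functions. Thus
$\Phi=-\alpha^{-1}+L^{-1}(1-q/\alpha)$, and there is a bounded radial solution
$\phi_1$ of
\begin{equation}\label{e:phi1}
 L\phi_1=\hlam\Phi-\tfrac12\eta_d\,z\cdot\nabla\phi .
\end{equation}
Since $\alpha>0$, the functions $\phi-b_-$, $\phi_1-\hlam/\alpha^2$ and $\psi_j$
decay exponentially, together with their derivatives. Let $\chi$ be a smooth
function of $|y|$ with values in $[0,1]$, equal to $1$ for $|y|\le\ell$ and to
$0$ for $|y|\ge2\ell$. The bilayer and filament morphologies of \cite{KP} are
\begin{equation}\label{e:u}
 u:=u_\infty+\chi\,\bigl(\phi(z)+\eps\phi_1(z)-u_\infty\bigr),\qquad
 u_\infty:=b_-+\eps\hlam/\alpha^2 .
\end{equation}
Put $h(s):=\nabla_yJ(s,0)$, so that $\nabla_y\log J=h+O(\eps|z|)$. By
\eqref{e:profile} and \eqref{e:lap},
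$\eps^2\Delta u-W'(u)=\eps(L\phi_1+h\cdot\nabla\phi)+O(\eps^2)$ on the tube, the
terms due to the cut-off being exponentially small. Hence, uniformly on the
tube,
\begin{equation}\label{e:in}
 W''(u)=q+\eps W'''(\phi)\phi_1+O(\eps^2),\qquad V=V_0-h\cdot\nabla q+O(\eps),
\end{equation}
where \eqref{e:phi1} gives the radial function
\[
 V_0:=\eta_d\bigl(q+\tfrac12z\cdot\nabla q\bigr)-\hlam\Phi W'''(\phi).
\]
In addition,
\begin{equation}\label{e:out}
 W''(u)=\alpha+O(\eps)\ \text{ outside }\{|y|<\ell\},\qquad
 |V|+|W''(u)|\le C\ \text{ on }\Omega .
\end{equation}
We use nothing else about $u$. From now on $\chi$ therefore need not be the
cut-off in \eqref{e:u}, and we choose it so that $\bar\chi:=\sqrt{1-\chi^2}$ is
smooth.

\section{Pearling eigenvalues of bilayers and filaments}\label{s:pearl}

Unmarked norms and inner products are those of $L^2$. The functions
$\tilde\psi_j:=\chi\psi_j/\|\chi\psi_j\|_{L^2(\RR^m)}$ are exponentially close to
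the $\psi_j$, and they are exactly orthonormal by parity. So
\[
 Ea:=\eps^{-m/2}J^{-1/2}\sum_{j=0}^m a_j(s)\tilde\psi_j(z)
\]
defines an isometry $E:L^2(\Gamma)^{m+1}\to L^2(\Omega)$. Let
$D:=\operatorname{diag}(D_0,\dots,D_m)$, where $D_j:=\lambda_j+\eps^2\Delta_s$.
For a constant $T\ge\lambda_0+1$, chosen in Lemma \ref{l:gap}, let
\[
 X:=\operatorname{span}\bigl\{\eps^{-m/2}J^{-1/2}\tilde\psi_j\Theta_k\ :\
 0\le j\le m,\ \eps^2\beta_k\le T\bigr\}\subset H^2(\Omega).
\]
Let $\Pi$ be the orthogonal projection onto $X$, let $\Pi':=I-\Pi$, and let
$\Pi_0$ be the orthogonal projection onto the span of the modes in $X$ with
$j=0$.

\subsection{Block diagonalization of $A$}

\begin{lemma}\label{l:gap}
There are $T$ and $\gamma\in(0,1)$ such that
$-\langle Aw,w\rangle\ge\gamma\|w\|^2$ for all $w\in H^2(\Omega)\cap X^\perp$.
\end{lemma}

\begin{proof}
In this proof the constants do not depend on $T$. The spectrum of $L$ above
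$-\alpha$ is discrete, so (N) gives $0<\gamma<\min(1,\alpha/2)$ with
\begin{equation}\label{e:fibre}
 \int_{\RR^m}|\nabla g|^2+qg^2\,dz\ge2\gamma\|g\|^2
 -C\sum_j\langle g,\psi_j\rangle^2,\qquad g\in H^1(\RR^m).
\end{equation}
Put $B(w):=-\langle Aw,w\rangle=\int\eps^2|\nabla w|^2+W''(u)w^2$ and
$\|w\|_1^2:=\|\eps\nabla w\|^2+\|w\|^2$. Since $\chi^2+\bar\chi^2=1$,
\[
 B(w)=B(\chi w)+B(\bar\chi w)+O(\eps^2)\|w\|^2,
\]
and $B(\bar\chi w)\ge2\gamma\|\bar\chi w\|^2$ by \eqref{e:out}.

Regard $g:=\eps^{m/2}J^{1/2}\chi w$ as a function of
$(s,z)\in\Gamma\times\RR^m$. It satisfies
\[
 \|g\|=\|\chi w\|,\qquad
 \|\nabla_zg\|\le\|\eps\nabla(\chi w)\|+C\eps\|w\|,\qquad
 \|\eps\nabla_sg\|\le C\|w\|_1 .
\]
Let $b_j(s):=\int g\psi_j\,dz$. Using \eqref{e:in}, and then \eqref{e:fibre} on
each fibre, we get
\[
 B(\chi w)\ge\iint|\nabla_zg|^2+qg^2\,dz\,ds-C\eps\|w\|_1^2
 \ge2\gamma\|\chi w\|^2-C\|b\|^2-C\eps\|w\|_1^2 .
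\]
The condition $w\perp X$ says that each $b_j$ is orthogonal to every $\Theta_k$
with $\eps^2\beta_k\le T$. With Bessel's inequality this gives
$T\|b\|^2\le\|\eps\nabla_sb\|^2\le\|\eps\nabla_sg\|^2\le C\|w\|_1^2$. Since
$\|w\|_1^2\le B(w)+C\|w\|^2$, we arrive at
\[
 B(w)\ge2\gamma\|w\|^2-C(\eps+T^{-1})\bigl(B(w)+C\|w\|^2\bigr).
\]
Take $T$ large and $\eps$ small.
\end{proof}

We now fix $T$ and define on $H^2(\Omega)$ the block diagonal operator
\[
 \tA:=EDE^*\Pi+\Pi'A\Pi' .
\]
Its eigenvalues on $X$ are the $p_{j,k}$. For $v=Ea+w$ with $Ea\in X$ and
$w\perp X$, Lemma \ref{l:gap} gives
\begin{equation}\label{e:split}
 \|\tA v\|^2=\|Da\|^2+\|\tA w\|^2\ge\|Da\|^2+\gamma^2\|w\|^2 .
\end{equation}

\begin{lemma}\label{l:A}
The operator $A-\tA$ is bounded, with $\|A-\tA\|\le C\eps$.
\end{lemma}

\begin{proof}
With $R:=(A-EDE^*)\Pi$ we have $A-\tA=R+(\Pi'R)^*$, so it suffices to bound $R$.
Let $Ea\in X$. The Ricci curvature of $\Gamma$ is bounded, by the Gauss
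equation. Bochner's identity
$\|\nabla_s^2a_j\|^2=\|\Delta_sa_j\|^2-\int\operatorname{Ric}(\nabla_sa_j,\nabla_sa_j)$
and the definition of $X$ therefore give
\begin{equation}\label{e:bern}
 \|\eps\nabla_sa\|+\|\eps^2\nabla_s^2a\|\le C\|a\| .
\end{equation}
Put $f:=\sum_ja_j\tilde\psi_j$. By \eqref{e:conj},
\[
 \eps^{m/2}J^{1/2}REa=\sum_ja_j(L-\lambda_j)\tilde\psi_j
 +\bigl(q-W''(u)\bigr)f+\eps^2\mathcal Rf .
\]
In $L^2(ds\,dz)$ the first term is exponentially small relative to $\|a\|$, and
the second is $O(\eps)\|a\|$ by \eqref{e:in}. The third is bounded pointwise by
\[
 C\eps(1+|z|)\sum_{i+l\le2}|\nabla_z^i(\eps\nabla_s)^lf| ,
\]
so it is $O(\eps)\|a\|$ by \eqref{e:bern} and the decay of the $\psi_j$.
\end{proof}

\subsection{The potential term}

\begin{lemma}\label{l:V}
For all $v\in H^2(\Omega)$,
\[
 \bigl|\langle Vv,v\rangle+\cP\|\Pi_0v\|^2\bigr|
 \le C\|v\|\bigl(\|\tA v\|+\eps\|v\|\bigr).
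\]
\end{lemma}

\begin{proof}
Write $v=Ea+w$ as in \eqref{e:split}. Since $V$ is bounded, the terms containing
$w$ are $O(\|v\|\|\tA v\|)$. By \eqref{e:in} and parity in $z$,
\begin{equation}\label{e:Vexp}
 \langle VEa,Ea\rangle=\sum_{j=0}^m\mu_j\|a_j\|^2
 +\sum_{i=1}^m\int_\Gamma F_i\,a_0a_i\,ds+O(\eps)\|a\|^2,
\end{equation}
where $\mu_j:=\int V_0\psi_j^2\,dz$, and the functions
$F_i(s):=-2h(s)\cdot\int\psi_0\psi_i\nabla q\,dz$ are bounded in $W^{1,\infty}$.

The shape of $\Gamma$ enters only through the $F_i$. Because
$D_0-D_i=\lambda_0$, Green's formula gives
\begin{equation}\label{e:green}
 \lambda_0\int_\Gamma F_i\,a_0a_i=\int_\Gamma F_i\,(a_iD_0a_0-a_0D_ia_i)
 +\eps^2\int_\Gamma\nabla_sF_i\cdot(a_i\nabla_sa_0-a_0\nabla_sa_i).
\end{equation}
By \eqref{e:bern} the right side is at most $C\|a\|(\|Da\|+\eps\|a\|)$ in
modulus, which is an allowed error by \eqref{e:split}.

It remains to show that $\mu_0=-\cP$ and $\mu_i=0$ for $i\ge1$. The commutator
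$[L,z\cdot\nabla]=2L+2q+z\cdot\nabla q$ has zero expectation in each
eigenfunction of $L$. This is the virial identity
\begin{equation}\label{e:virial}
 \int_{\RR^m}\bigl(q+\tfrac12z\cdot\nabla q\bigr)\psi_j^2\,dz=-\lambda_j .
\end{equation}
For $j=0$ it gives $\mu_0=-\eta_d\lambda_0-\hlam S=-\cP$. Differentiating
\eqref{e:profile} twice gives $L\partial_i^2\phi=W'''(\phi)(\partial_i\phi)^2$,
so
\[
 \int\Phi W'''(\phi)(\partial_i\phi)^2\,dz=\int(L\Phi)\,\partial_i^2\phi\,dz
 =\int\partial_i^2\phi\,dz=0 .
\]
Together with \eqref{e:virial} and $\lambda_i=0$, this gives $\mu_i=0$.
\end{proof}

\subsection{Localization of the eigenvalues}

The quadratic forms of $\LL$ and of $\tilde\LL:=\tA^2-\eps\cP\Pi_0$, both
defined on $H^2(\Omega)$, are
\[
 Q(v)=\|Av\|^2+\eps\eta_1\langle Av,v\rangle+\eps\langle Vv,v\rangle,\qquad
 \tQ(v)=\|\tA v\|^2-\eps\cP\|\Pi_0v\|^2 .
\]
Lemmas \ref{l:A} and \ref{l:V} give
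$|Q(v)-\tQ(v)|\le C\eps\|v\|(\|\tA v\|+\eps\|v\|)$. By Young's inequality,
\begin{equation}\label{e:key}
 |Q(v)-\tQ(v)|\le\delta\|\tA v\|^2+C\delta^{-1}\eps^2\|v\|^2
 \qquad\text{for all }\delta\in(0,1).
\end{equation}

\begin{theo}\label{t:spec}
Let $c_0:=\gamma^2/2$. Under the hypotheses of Theorem \ref{t:main}, for small
$\eps$,
\[
 |\Lambda_{j,k}-M_{j,k}|\le C\eps\bigl(|p_{j,k}|+\eps^{1/2}\bigr)
 \qquad\text{whenever }M_{j,k}\le c_0,
\]
and all other eigenvalues of $\LL$ exceed $c_0/2$. In particular, for
$r\in(0,1)$, the error is $O(\eps^{1+r/2})$ on the labels with
$p_{j,k}^2\le\eps^r$, and these labels account for all the spectrum of $\LL$
below $\eps^r/2$.
\end{theo}

\begin{proof}
Let $\Lambda_n$ and $\tilde\Lambda_n$ be the $n$th eigenvalues of $\LL$ and
$\tilde\LL$; both operators have compact resolvent. Insert
$\|\tA v\|^2\le\tQ(v)+\eps|\cP|\|v\|^2$ in \eqref{e:key}. This places $Q$ between
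the forms $(1\pm\delta)\tQ\pm C(\delta\eps+\eps^2/\delta)\|\cdot\|^2$, so the
min--max principle gives
\[
 |\Lambda_n-\tilde\Lambda_n|\le\delta|\tilde\Lambda_n|
 +C(\delta\eps+\eps^2/\delta).
\]
The choice $\delta=\eps(|\tilde\Lambda_n|+\eps)^{-1/2}$ yields
$|\Lambda_n-\tilde\Lambda_n|\le C\eps(|\tilde\Lambda_n|+\eps)^{1/2}$ for every
$n$.

On $X$ the eigenvalues of $\tilde\LL$ are the $M_{j,k}$ with
$\eps^2\beta_k\le T$, and on $X^\perp$ they are at least $\gamma^2$. The
remaining $M_{j,k}$ exceed $1-C\eps$, because $T\ge\lambda_0+1$. So the
$\tilde\Lambda_n$ and the $M_{j,k}$ coincide in $(-\infty,c_0]$, with
multiplicity, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Theorem \ref{t:spec}, every pearling eigenvalue satisfies
\[
 \Lambda_{0,k}\ge-\eps\cP+p_{0,k}^2-C\eps|p_{0,k}|-C\eps^{3/2}
 \ge-\eps\cP-C'\eps^{3/2}.
\]
For the matching upper bound it is enough to find $k$ with
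$|p_{0,k}|\le C\eps^{2/3}$. Near any one of its points, $\Gamma$ is a graph with
bounded $C^2$ norm over a ball of fixed radius in the tangent space. In the
coordinates $\xi$ of that ball the volume element is comparable to $d\xi$, and
$\Delta_s=\Delta_\xi+O(|\xi|^2)\nabla_\xi^2+O(1)\nabla_\xi$. For a fixed bump
function $\zeta$, the function
$f:=\zeta(\eps^{-1/3}\xi)\,e^{i\sqrt{\lambda_0}\,\xi_1/\eps}$ therefore satisfies
$\|D_0f\|\le C\eps^{2/3}\|f\|$. Since $D_0$ is self-adjoint with eigenvalues
$p_{0,k}$, the required $k$ exists. For this $k$, Theorem \ref{t:spec} gives
$\Lambda_{0,k}\le-\eps\cP+C\eps^{4/3}$.
\end{proof}

\begin{remark}\label{r:modes}
Let $\Psi$ be a unit eigenfunction of $\LL$ with eigenvalue $\Lambda$. Taking
$\delta=\frac12$ in \eqref{e:key} gives
\[
 \tfrac12\|\tA\Psi\|^2-\eps\cP\|\Pi_0\Psi\|^2\le\Lambda+C\eps^2 .
\]
If $\cP<0$, then $\LL\ge-C\eps^2$, and by \eqref{e:split} every $\Psi$ with
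$\Lambda\le0$ lies within $O(\eps^{1/2})$ of the span of the meander modes. If
$\cP>0$, the lowest eigenvalue of $\LL$ is $-\eps\cP+O(\eps^{4/3})$, and its
eigenfunctions are pearling modes: $\|\Pi_0\Psi\|^2\ge1-C\eps^{1/3}$.
\end{remark}

\begin{remark}\label{r:fil}
We have $\int q\psi_0^2=-\lambda_0-\|\nabla\psi_0\|^2$. So the filament constant
printed in \cite{KP}, and repeated in \cite{CKP}, is the one obtained by leaving
the term $\frac12z\cdot\nabla q$ out of $V_0$. That term comes from the second
summand of \eqref{e:phi1}, which is part of the filament as defined in
\cite{KP}. By \eqref{e:virial} it contributes exactly $+\|\nabla\psi_0\|^2$. The
two criteria agree when $\eta_1=\eta_2$. Note also that a filament has two
families of meander modes, one for each normal direction.
\end{remark}

\section{The next order for planar bilayers}\label{s:plane}

Let $d=2$ and $m=1$, and put $\theta_j:=\int W'''(\phi)\phi_1\psi_j^2\,dz$.

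\begin{prop}\label{p:plane}
Replace $M_{j,k}$ by $M_{j,k}+\eps(\eta_1-2\theta_j)p_{j,k}$, both in the
labelling and in the first assertion of Theorem \ref{t:spec}. That assertion
then holds with remainder $O(\eps^2)$, for a smaller $c_0>0$.
\end{prop}

\begin{proof}
Let $\rho:=\min(\gamma,\lambda_0/4)$, and let $Y\subset X$ be spanned by the
modes with $|p_{j,k}|\le\rho$. Here $J=1-y\kappa$, and by \eqref{e:lap} the
operator $J^{1/2}\Delta J^{-1/2}$ equals
$\partial_y^2+\partial_sJ^{-2}\partial_s$ plus a bounded function. Using
$J^{-2}=1+2\eps z\kappa+O(\eps^2z^2)$, \eqref{e:in}, \eqref{e:bern} and parity,
we find for $Ea\in Y$ that
\[
 \langle AEa,Ea\rangle=\langle Da,a\rangle-\eps\sum_j\theta_j\|a_j\|^2
 -4\eps\int_\RR z\psi_0\psi_1\,dz\int_\Gamma\kappa\,\eps^2a_0'a_1'\,ds
 +O(\eps^2)\|a\|^2 .
\]
On each component of $\Gamma$, the wave numbers of $a_0$ have modulus at least
$\sqrt{3\lambda_0}/(2\eps)$, and those of $a_1$ at most
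$\sqrt{\lambda_0}/(2\eps)$. So $a_0a_1$ and $a_0'a_1'$ contain only wave numbers
of modulus at least $c/\eps$. The corresponding part of $\kappa$ is uniformly
$O(\eps)$, because the Fourier coefficients of $\kappa\in W^{2,\infty}$ decay
quadratically. Hence the integrals over $\Gamma$ above and in \eqref{e:Vexp},
where $F_1$ is a multiple of $\kappa$, are $O(\eps)\|a\|^2$. The compressions of
$A$ and $V$ to $Y$ are therefore, in operator norm,
\[
 A_Y=\operatorname{diag}(p_{j,k}-\eps\theta_j)+O(\eps^2),\qquad
 V_Y=-\cP\Pi_0+O(\eps).
\]
Since $Y$ is invariant under $\tA$, Lemma \ref{l:A} gives
$\|Ae\|^2=\|A_Ye\|^2+O(\eps^2)\|e\|^2$ for $e\in Y$. Thus the ordered eigenvalues
$\nu_n$ of $Q|_Y$ are, up to $O(\eps^2)$, the corrected numbers $M_{j,k}$ with
$|p_{j,k}|\le\rho$.

For $e\in Y$ and $w\in H^2\cap Y^\perp$ we have $\|\tA w\|\ge\rho\|w\|$ and
$\langle\tA e,\tA w\rangle=0$. By Lemma \ref{l:A}, the mixed term satisfies
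$|Q(e,w)|\le C\eps\|e\|\|\tA w\|$, and $Q(w)\ge(1-C\eps)\|\tA w\|^2$. So
\[
 Q(e+w)\ge Q(e)-C\eps^2\|e\|^2+\tfrac12\rho^2\|w\|^2 .
\]
By min--max, $\min(\nu_n-C\eps^2,\rho^2/2)\le\Lambda_n\le\nu_n$, where
$\nu_n:=\infty$ for $n>\dim Y$. Take $c_0=\rho^2/4$.
\end{proof}

\begin{remark}
The added term cannot be absorbed in the remainder $O(\eps^{8/5})$ of
\cite{KP}, whatever the labelling. Let $\Gamma$ be a circle, $\eta_1=\eta_2$ and
$\hlam=0$. Then $\cP=\theta_j=0$, and the small eigenvalues are
$(p_{j,k}+\eps\eta_1/2)^2+O(\eps^2)$. Count those below $t^2$, where
$t=c\eps^{1/5}$ and $c>0$ is small. Near $|p|=t$, the distinct $p_{0,k}$ have
spacing of order $\eps$ and the distinct $p_{1,k}$ have spacing of order
$\eps^{11/10}$, each with multiplicity two. The shift by $\eps\eta_1/2$
therefore raises the count by an amount of order $\eps^{-1/10}$. An error
$O(\eps^{8/5})$ in the eigenvalues only moves $t$ by $O(\eps^{7/5})$, which
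changes the count by $O(1)$.
\end{remark}

\section{Conclusion}

The pearling criterion follows from the single inequality \eqref{e:key}, whose
constant does not depend on the number of interacting modes. The shape of
$\Gamma$ drops out for two reasons. By parity, at leading order the curvature
term in $V$ couples pearling modes only to meander modes. By \eqref{e:green}, that
coupling is controlled by $\|\tA v\|$, since the transverse eigenvalues of the
two families differ by $\lambda_0$. The virial identity then gives the same
threshold formula, $\hlam S+(\eta_1-\eta_2)\lambda_0=0$, in both codimensions.
For filaments the only remaining hypothesis is (N), which concerns the
cross-sectional profile alone.

\end{document}
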